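\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\KV}{K_0\mathrm{Var}(k)}
\newcommand{\RB}{R_{\mathrm{B}}(k)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The Jacques Tits motivic measure via the Euler pairing modulo $p$}
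\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabuada's theorem that, in characteristic zero, the Tits algebras of twisted projective homogeneous varieties define a motivic measure. We identify the number of Tits algebras having a prescribed $p$-primary Brauer class with the dimension of an $\bbF_p$-vector space. This dimension is defined for every smooth projective variety and satisfies the blow-up relation. The argument uses neither dg categories nor motives, and the only results of $K$-theory that it quotes concern $K_0$ over an algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of characteristic zero. The Grothendieck ring $\KV$ is generated by the isomorphism classes $[X]$ of $k$-varieties, subject to $[X]=[Y]+[X\setminus Y]$ for $Y\subset X$ closed, with product $[X][X']=[X\times X']$. A ring homomorphism defined on it, or on a subring, is called a \emph{motivic measure}. Tabuada \cite{JT} discovered a motivic measure which records Tits algebras, and used it to distinguish the classes of Severi--Brauer varieties, quadrics and involution varieties. His construction passes through noncommutative motives. Here we obtain the same measure by linear algebra over $\bbF_p$.

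\subsection*{Statement of results}
Let $G$ be a split semisimple $k$-group, $P$ a parabolic subgroup, and $\gamma\colon\mathrm{Gal}(\overline{k}/k)\to G(\overline{k})$ a $1$-cocycle. Twisting $\cF:=G/P$ by $\gamma$ produces a \emph{twisted projective homogeneous variety} ${}_\gamma\cF$. Let $\widetilde{G}$ be the simply connected cover of $G$, $\widetilde{Z}$ its center, and $\widetilde{P}\subset\widetilde{G}$ the preimage of $P$. The representation rings $R(\widetilde{G})$ and $R(\widetilde{P})$ are graded by the characters of $\widetilde{Z}$. By Steinberg \cite{Steinberg} (see also \cite[\S12]{Panin}), the $R(\widetilde{G})$-module $R(\widetilde{P})$ has a homogeneous basis $\{\rho_i\}$, whose cardinality $n(\cF)$ is the index $[W:W_P]$ of the Weyl groups. We allow any homogeneous basis, not only Steinberg's. Each $\rho_i$ has a \emph{Tits algebra} $A_{\rho_i}$, a central simple $k$-algebra whose definition is recalled in \S\ref{sec:prelim}.

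\begin{notation}
Let $\KV^{\mathrm{tw}}\subset\KV$ be the subring generated by all the classes $[{}_\gamma\cF]$. Let $\RB$ be the quotient of the group ring $\bbZ[\Br(k)]$ by the ideal of relations
\begin{equation}\label{eq:RB}
[A\otimes A']=[A]+[A']-[k]\qquad\text{for $\ind(A)$ and $\ind(A')$ coprime.}
\end{equation}
For a prime $p$, we denote by $[A]^p\in\Br(k)\{p\}$ the $p$-primary component of the Brauer class $[A]$.
\end{notation}

Our aim is to prove the main theorem of \cite{JT}:

\begin{theorem}[Tabuada]\label{thm:main}
There is a ring homomorphism $\mu_{\mathrm{JT}}\colon\KV^{\mathrm{tw}}\to\RB$ such that $\mu_{\mathrm{JT}}([{}_\gamma\cF])=\sum_i[A_{\rho_i}]$ for every twisted projective homogeneous variety ${}_\gamma\cF$.
\end{theorem}

We count the Tits algebras one prime at a time. For a smooth projective variety $X$, let $N(X)$ be the quotient of $K_0(X_{\overline{k}})$ by the kernel of the pairing $\chi(xy)\bmod p$. For $\alpha\in\Br(k)\{p\}$, the sheaves on $X$ with an action of a central simple algebra $A$ such that $[A]^p=\alpha$ span a subspace $N_\alpha(X)\subset N(X)$; see Notation~\ref{not:N}.

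\begin{theorem}\label{thm:count}
Let $p$ be a prime and $\alpha\in\Br(k)\{p\}$.
\begin{itemize}
\item[(i)] There is an additive map $d_{p,\alpha}\colon\KV\to\bbZ$ such that $d_{p,\alpha}([X])=\dim_{\bbF_p}N_\alpha(X)$ for every smooth projective variety $X$.
\item[(ii)] We have $d_{p,\alpha}([{}_\gamma\cF])=\#\{i\mid[A_{\rho_i}]^p=\alpha\}$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows because an element of $\RB$ is determined by its primary parts. Note that the maps $d_{p,\alpha}$ are defined on the whole of $\KV$.

\begin{remark}[The original proof]
The proof in \cite[\S4]{JT} first maps $\KV$ to the Grothendieck ring of noncommutative Chow motives. It then uses three further results:
\begin{itemize}
\item[(a)] the decomposition of the noncommutative motive of ${}_\gamma\cF$ from \cite{Homogeneous}, which rests on Panin's computation \cite{Panin} of the $K$-theory of twisted flag varieties;
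\item[(b)] the classification of direct sums of motives of central simple algebras, due to Tabuada and Van den Bergh \cite{Separable};
\item[(c)] a cancellation theorem \cite[Prop.~4.9]{JT}, proved by means of noncommutative numerical motives.
\end{itemize}
We know of no other proof in the literature; the recent note \cite{Symplectic} takes the same route. The proof below needs none of (a)--(c), nor does it reprove them. Nothing has to be cancelled or lifted to integral coefficients, since our invariants are integers from the start. The computation of $K$-theory over $k$ is replaced by the two inequalities \eqref{eq:squeeze}.
\end{remark}

\begin{remark}[Sources of the ideas]
Two ideas come from \cite[Props.~4.1 and 4.3]{JT}. One is the use of Bittner's presentation. The other is that numerical equivalence modulo $p$ separates $p$-primary Brauer classes, because of divisibility by the index. The twisted bundles in the proof of Theorem~\ref{thm:count}(ii) are Panin's \cite{Panin}. The triangular matrices in the proof of Theorem~\ref{thm:count}(i) are classical, and reflect on $K_0$ the semiorthogonality in Orlov's decompositions \cite{Orlov}. Finally, over $\mathbb{C}$ and under different hypotheses, Polishchuk \cite[Prop.~3.2]{Polishchuk} used a similar orthogonality argument to decompose $K_0\otimes\bbF_p$ according to central characters.
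\end{remark}

\section{Applications}
Theorem~\ref{thm:count} gives at once the following consequence, which in \cite{JT} follows from Propositions 4.7 and 5.1 and underlies the applications there.

\begin{corollary}
If $[{}_\gamma\cF]=[{}_{\gamma'}\cF']$ in $\KV$, then for every prime $p$ the lists $([A_{\rho_i}]^p)_i$ and $([A_{\rho'_j}]^p)_j$ agree up to order. In particular $n(\cF)=n(\cF')$, and the two families of Tits algebras generate the same subgroup of $\Br(k)$.
\end{corollary}

\begin{example}[Conics]
The smallest case shows the mechanism. Let $C$ be the conic of a quaternion division algebra $Q$, and take $p=2$. In the basis $[\cO],[\cO(1)]$ of $K_0(\bbP^1_{\overline{k}})$, the pairing $\chi(xy)$ has matrix $\left(\begin{smallmatrix}1&2\\2&3\end{smallmatrix}\right)$, which is the identity modulo $2$. The plane $N(C)$ is the orthogonal sum of the lines $N_0(C)=\bbF_2[\cO]$ and $N_{[Q]}(C)=\bbF_2[\cO(1)]$. On the other hand, $N_0(\bbP^1)$ is the whole plane. Hence $[C]\neq[\bbP^1]$.
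\end{example}

\section{Preliminaries}\label{sec:prelim}
This section states the standard facts that we use. From now on $X,Y,Z$ are smooth projective $k$-varieties, morphisms are defined over $k$, and a bar denotes extension of scalars to $\overline{k}$. Recall that the period and the index of a central simple algebra have the same prime divisors.

\subsection*{Grothendieck groups}
Put $K(X):=K_0(\overline{X})$. On classes of coherent sheaves, the product, the pull-back $f^*$ and the push-forward $f_*$ are the alternating sums of the functors $\mathcal{T}or_i$, $L_if^*$ and $R^if_*$. The Euler characteristic $\chi\colon K(X)\to\bbZ$ is the push-forward to the point. The projection formula gives
\begin{equation}\label{eq:adjoint}
\chi(f_*(x)\,y)=\chi(x\,f^*(y)).
\end{equation}
The Hirzebruch--Riemann--Roch theorem \cite[Cor.~15.2.1]{Fulton} gives
\begin{equation}\label{eq:RR}
\chi(xy)=\int_{\overline{X}}\mathrm{ch}(x)\,\mathrm{ch}(y)\,\mathrm{td}(\overline{X}),
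\end{equation}
where we take the characteristic classes in the finite-dimensional $\overline{k}$-vector space $H^*_{\mathrm{dR}}(\overline{X})$.

\subsection*{Blow-ups}
Let $X$ be connected and let $Y\subset X$ be a smooth connected closed subvariety of codimension $c\geq1$. Let $f\colon X'\to X$ be the blow-up along $Y$, $j\colon E\hookrightarrow X'$ the exceptional divisor, and $\pi\colon E\to Y$ the projection. By Bittner \cite[Thm.~3.1]{Bittner}, the abelian group $\KV$ is generated by the classes of connected smooth projective varieties, subject only to the relations
\begin{equation}\label{eq:Bittner}
[X']-[E]=[X]-[Y].
\end{equation}
Let $h\in K(E)$ be the class of $\cO_E(1)=\cO_{X'}(-E)|_E$. Then
\begin{equation}\label{eq:identities}
f_*(1)=1,\qquad \pi_*(1)=1,\qquad \pi_*(h^{-a})=0\ \ (0<a<c),\qquad j^*j_*(z)=(1-h)z.
\end{equation}
The last identity comes from the resolution $\cO_{X'}(-E)\to\cO_{X'}$ of $\cO_E$. From the projective bundle formula \cite[\S8, Thm.~2.1]{Quillen} and the blow-up formula \cite[Thm.~2.1]{Thomason} we need only the generation statements
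\begin{equation}\label{eq:generation}
K(E)=\sum_{a=0}^{c-1}h^{-a}\pi^*K(Y),\qquad\quad K(X')=f^*K(X)+\sum_{a=1}^{c-1}j_*\big(h^{-a}\pi^*K(Y)\big).
\end{equation}

\subsection*{Split homogeneous varieties}
A representation $\rho$ of $\widetilde{P}$ defines a $\widetilde{G}$-equivariant vector bundle $\cE_\rho:=\widetilde{G}\times^{\widetilde{P}}\rho$ on $\cF$. As the groups are split, their representation rings are the same over $k$ and over $\overline{k}$. We use two facts about $\overline{\cF}$.
\begin{itemize}
\item[(H1)] The ring homomorphism $R(\widetilde{P})\to K(\cF)$, $\rho\mapsto[\overline{\cE}_\rho]$, is surjective. Indeed, it is the forgetful map from $\widetilde{G}$-equivariant to ordinary $K_0$, and this map is onto for a simply connected semisimple group \cite{Merkurjev}. It sends a representation of $\widetilde{G}$ to its dimension.
\item[(H2)] For $v,w\in W/W_P$, the Schubert variety $S_v$ and the opposite Schubert variety $S^w$ are disjoint unless $w\leq v$ in the Bruhat order. For $w=v$ they meet in a single point, at which both are smooth and the intersection is transverse; see \cite[\S1]{BL}.
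\end{itemize}

\subsection*{Tits algebras}
Let $\rho\in R(\widetilde{P})$ be homogeneous, of degree $\lambda\colon\widetilde{Z}\to\mathbb{G}_m$. Choose a nonzero representation $V$ of $\widetilde{G}$ on which $\widetilde{Z}$ acts through $\lambda$. The conjugation action on $\End(V)$ factors through $G$, and the Tits algebra is the twist $A_\rho:={}_\gamma\End(V)$. Its Brauer class does not depend on $V$; see \cite{Tits} and \cite[\S3]{Panin}. (The opposite convention, with $V^*$ in place of $V$, only composes $\mu_{\mathrm{JT}}$ with the automorphism $[A]\mapsto[A^{\mathrm{op}}]$ of $\RB$.)

\section{Proof of Theorem \ref{thm:count}}
Let $A$ be a central simple $k$-algebra. An \emph{$A$-sheaf} on $X$ is a coherent right $\cO_X\otimes_kA$-module $M$. Choose an idempotent $e$ of rank one in the matrix algebra $\overline{A}$, so that $\overline{M}\simeq(\overline{M}e)^{\oplus\deg(A)}$. The class $[\overline{M}e]\in K(X)$ does not depend on $e$, since all such idempotents are conjugate.

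\begin{notation}\label{not:N}
Let $K_A(X)\subset K(X)$ be the subgroup generated by the classes $[\overline{M}e]$ of all $A$-sheaves $M$. Fix a prime $p$ and put
$$N(X):=K(X)\big/\{x\mid\chi(xy)\equiv0\bmod p\ \text{ for all }y\in K(X)\}.$$
This is an $\bbF_p$-algebra, on which $\chi(xy)\bmod p$ is a nondegenerate symmetric pairing. For $\alpha\in\Br(k)\{p\}$, let $N_\alpha(X)\subset N(X)$ be the sum of the images of the groups $K_A(X)$ with $[A]^p=\alpha$.
\end{notation}

\begin{lemma}\label{lem:N}
The following holds:
\begin{itemize}
\item[(i)] The space $N(X)$ is finite-dimensional.
\item[(ii)] Pull-backs, push-forwards, and multiplication by line bundles defined over $k$ descend to $N(-)$ and preserve the subspaces $N_\alpha(-)$.
\item[(iii)] The subspaces $N_\alpha(X)$ and $N_\beta(X)$ are orthogonal unless $\beta=-\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x_1,\dots,x_r\in K(X)$ be linearly independent in $N(X)$. By nondegeneracy there are $y_1,\dots,y_r$ with $\chi(x_sy_t)\equiv\delta_{st}\bmod p$. The integer matrix $(\chi(x_sy_t))$ then has nonzero determinant. By \eqref{eq:RR}, the classes $\mathrm{ch}(x_s)$ are linearly independent, so $r\leq\dim H^*_{\mathrm{dR}}(\overline{X})$.

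(ii) Pull-backs and push-forwards descend by \eqref{eq:adjoint}. Let $M$ be an $A$-sheaf and $M'$ a $B$-sheaf. By functoriality, $L_if^*M$ and $R^if_*M$ are $A$-sheaves and $\mathcal{T}or_i(M,M')$ is an $(A\otimes B)$-sheaf. These functors commute with extension of scalars and with taking the image of an idempotent, and a tensor product of rank one idempotents has rank one. Hence $f^*$ and $f_*$ preserve $K_A(-)$, and
\begin{equation}\label{eq:product}
K_A(X)\cdot K_B(X)\subset K_{A\otimes B}(X).
\end{equation}
The case $B=k$ covers multiplication by line bundles.

(iii) Write $A=M_r(D)$ with $D$ a division algebra of degree $d=\ind(A)$. The simple $A$-module $M$ has dimension $rd^2$, so $\overline{M}e$ has dimension $rd^2/rd=d$. Thus $K_A(\Spec k)=\ind(A)\bbZ$. Pushing \eqref{eq:product} forward to the point, we see that $\ind(A\otimes B)$ divides $\chi(xy)$ for all $x\in K_A(X)$ and $y\in K_B(X)$. If $[B]^p\neq-[A]^p$, this index is divisible by $p$.
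\end{proof}

We can now prove the two items of Theorem~\ref{thm:count}.

\smallskip

{\bf Item (i).} Put $d(X):=\dim N_\alpha(X)$. This number is additive on disjoint unions. By \eqref{eq:Bittner}, it suffices to show that
\begin{equation}\label{eq:goal}
d(E)=c\,d(Y)\qquad\text{and}\qquad d(X')=d(X)+(c-1)\,d(Y).
\end{equation}
Both equalities follow from one observation. Suppose given maps $\Phi_a\colon N(Z_a)\to N(Z)$ and $\Psi_a\colon N(Z)\to N(Z_a)$, for $0\leq a<c$, which preserve the subspaces $N_\alpha$. Assume that the images of the $\Phi_a$ span $N(Z)$ and that
\begin{equation}\label{eq:triangular}
\Psi_a\Phi_a=\id,\qquad\Psi_b\Phi_a=0\quad\text{for }b<a.
\end{equation}
Then the composite $\bigoplus_aN(Z_a)\xrightarrow{\Phi}N(Z)\xrightarrow{\Psi}\bigoplus_aN(Z_a)$ is unitriangular and $\Phi$ is onto, so $\Phi$ and $\Psi$ are both bijective. They restrict to injections in both directions between $\bigoplus_aN_\alpha(Z_a)$ and $N_\alpha(Z)$. Therefore $d(Z)=\sum_ad(Z_a)$.

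For $Z=E$, take $Z_a=Y$ and
$$\Phi_a(y):=h^{-a}\pi^*(y),\qquad\Psi_a(z):=\pi_*(h^az).$$
Then $\Psi_b\Phi_a$ is multiplication by $\pi_*(h^{b-a})$, so \eqref{eq:triangular} follows from \eqref{eq:identities}.

For $Z=X'$, take $Z_0=X$, $\Phi_0=f^*$ and $\Psi_0=f_*$. For $1\leq a<c$, take $Z_a=Y$ and
$$\Phi_a(y):=j_*\big(h^{-a}\pi^*(y)\big),\qquad\Psi_a(z):=-\pi_*\big(h^{a-1}j^*(z)\big).$$
We use \eqref{eq:identities} again. First, $\Psi_0\Phi_0=\id$. Next, $\Psi_0\Phi_a=0$ for $a\geq1$, because $f\circ j$ factors through $\pi$ and $\pi_*(h^{-a})=0$. Finally, for $1\leq b\leq a$ the map $\Psi_b\Phi_a$ is multiplication by $\pi_*(h^{b-a})-\pi_*(h^{b-a-1})$. The first term is $\delta_{ab}$, and the second vanishes since $0<a-b+1<c$. So \eqref{eq:triangular} holds.

In both cases the maps preserve $N_\alpha$ by Lemma~\ref{lem:N}(ii), and the images of the $\Phi_a$ span by \eqref{eq:generation}. This proves \eqref{eq:goal}.

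\smallskip

{\bf Item (ii).} Let $X={}_\gamma\cF$ and $n=n(\cF)$. We have $\overline{X}=\overline{\cF}$, hence $K(X)=K(\cF)$. Let $x_i\in K(X)$ be the image of $\rho_i$.

\emph{The $x_i$ form a basis of $N(X)$.} These $n$ classes span $N(X)$ by (H1). By (H2), the $n\times n$ matrix $\big(\chi([\cO_{S_v}][\cO_{S^w}])\big)_{v,w}$ is unitriangular, so $\dim N(X)\geq n$.

\emph{The class $x_i$ lies in $K_{A_{\rho_i}}(X)$.} Let $\lambda$ be the degree of $\rho_i$ and write $A_{\rho_i}={}_\gamma\End(V)$ as in \S\ref{sec:prelim}. The element $\rho_i$ is an integral combination of representations $\rho$ on which $\widetilde{Z}$ acts through $\lambda$, so it suffices to treat one such $\rho$. The center $\widetilde{Z}$ acts trivially on the bundle $\mathcal{H}om(V\otimes\cO_\cF,\cE_\rho)$. This bundle is therefore $G$-equivariant, and so is the right action of $\End(V)$ on it by precomposition. Twisting by $\gamma$, we obtain by Galois descent an $A_{\rho_i}$-sheaf $M$ on $X$. It satisfies $\overline{M}e\simeq\mathcal{H}om(e\overline{V}\otimes\cO,\overline{\cE}_\rho)\simeq\overline{\cE}_\rho$, as required.

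Now put $n_\alpha:=\#\{i\mid[A_{\rho_i}]^p=\alpha\}$. The subspace $N_\alpha(X)$ contains $n_\alpha$ of the basis vectors $x_i$. By Lemma~\ref{lem:N}(iii), it is orthogonal to $n-n_{-\alpha}$ of them. Since the pairing is nondegenerate,
\begin{equation}\label{eq:squeeze}
n_\alpha\ \leq\ \dim N_\alpha(X)\ \leq\ n_{-\alpha}.
\end{equation}
Replacing $\alpha$ by $-\alpha$ gives $n_{-\alpha}\leq n_\alpha$. Hence $\dim N_\alpha(X)=n_\alpha$. \qed

\section{Proof of Theorem \ref{thm:main}}
Let $\pr_p$ be the additive endomorphism of $\bbZ[\Br(k)]$ given by $[A]\mapsto[A]^p$. In this section, sums of Brauer classes are formal sums in the group ring.

\begin{lemma}\label{lem:primary}
If $\xi\in\bbZ[\Br(k)]$ satisfies $\pr_p(\xi)=0$ for every prime $p$, then $\xi$ vanishes in $\RB$.
\end{lemma}

\begin{proof}
Write $\xi=\sum_sm_s[A_s]$. Each $\pr_p$ preserves the sum of the coefficients, so $\sum_sm_s=0$. Let $S$ be a finite set of primes containing the prime divisors of all the $\ind(A_s)$. Relation \eqref{eq:RB} says that $[A]-[k]$ is additive on tensor products of algebras of coprime indexes. Hence $[A_s]-[k]=\sum_{p\in S}([A_s]^p-[k])$ in $\RB$. Multiplying by $m_s$ and summing over $s$, we get $\xi=\sum_{p\in S}\pr_p(\xi)=0$ in $\RB$.
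\end{proof}

Consider twisted projective homogeneous varieties $X$, each equipped with a presentation $(G,P,\gamma)$ and a homogeneous basis $\{\rho_i\}$. Put $\tau(X):=\sum_i[A_{\rho_i}]\in\bbZ[\Br(k)]$.

The point is such a variety, with $P=G$, basis $\{1\}$ and $\tau=[k]$. A product $X\times X'$ is another, with presentation $(G\times G',P\times P',(\gamma,\gamma'))$ and with the basis $\{\rho_i\otimes\rho'_j\}$ of $R(\widetilde{P}\times\widetilde{P}')=R(\widetilde{P})\otimes R(\widetilde{P}')$. Since $\End(V\otimes V')=\End(V)\otimes\End(V')$, its Tits algebras are the $A_{\rho_i}\otimes A_{\rho'_j}$. Thus
\begin{equation}\label{eq:mult}
\tau(X\times X')=\tau(X)\,\tau(X').
\end{equation}
It also follows that the classes $[X]$ generate $\KV^{\mathrm{tw}}$ as an abelian group.

Suppose that $\sum_sm_s[X_s]=0$ in $\KV$, and put $\xi:=\sum_sm_s\tau(X_s)$. By Theorem~\ref{thm:count}, for every prime $p$ and every $\alpha\in\Br(k)\{p\}$, the coefficient of $\alpha$ in $\pr_p(\xi)$ is
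$$\sum_sm_s\,d_{p,\alpha}([X_s])=d_{p,\alpha}\Big(\sum_sm_s[X_s]\Big)=0.$$
By Lemma~\ref{lem:primary}, $\xi$ vanishes in $\RB$. Therefore $[X]\mapsto\tau(X)$ extends to a well-defined additive map $\mu_{\mathrm{JT}}\colon\KV^{\mathrm{tw}}\to\RB$, independent of all choices. It preserves the unit, and it is multiplicative by \eqref{eq:mult}. \qed

\end{document}
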